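\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\llangle}{\langle\kern -2.5pt\langle}
\newcommand{\rrangle}{\rangle\kern -2.5pt\rangle}
\newcommand{\llsq}{[\![}
\newcommand{\rrsq}{]\!]}
\newcommand{\lcl}{(\kern -2.5pt(}
\newcommand{\rcl}{)\kern -2.5pt)}
\newcommand{\ringd}{\C\llangle\mathsf{x}\rrangle}
\newcommand{\ring}{\C\llangle x,y\rrangle}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Jdim}{Jdim}
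\DeclareMathOperator{\Crk}{Crk}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{A Short Proof of the Brown--Wemyss Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Wemyss showed that a noncommutative Jacobi algebra of at most linear
growth has Type $A$, $D$ or $E$, and gave complete lists of normal forms in
Types $A$ and $D$. This article gives a short, self-contained proof of their
theorem. All Type $D$ algebras are treated at once, as sums of two cyclic
$\C\llsq x\rrsq$-modules, from which the normal forms, their dimensions and
their isomorphism classes can be read. The growth estimate that excludes all
other types is proved by counting words.
\end{abstract}
\maketitle

%----------------------------------------------------------------------
\section{Introduction}

In \cite{BW2}, Brown and Wemyss carried Arnold's programme of local normal forms
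\cite{A2} over to power series in noncommuting variables. Their main theorem
lists the simplest such series, and it is the algebraic input to their
classification of Type $D$ flops. The purpose of this article is to prove that
theorem by more direct means.

\subsection{Potentials and Their Invariants}
Let $\ringd=\C\llangle x_1,\dots,x_d\rrangle$ be the completed free algebra, with
maximal ideal $\n$. The cyclic derivative $\delta_i$ is the continuous linear map
which sends a word $w$ to the sum of the words $vu$, over all factorisations
$w=ux_iv$. A \emph{potential} $f\in\n^2$ has \emph{Jacobi algebra}
\[
\Jac(f)=\ringd/\lcl\delta_1f,\dots,\delta_df\rcl,
\]
where double brackets denote the closed two-sided ideal. As in \cite{BW2}, the
notation $f\cong g$ means that $\Jac(f)$ and $\Jac(g)$ are isomorphic
$\C$-algebras.

The Jacobson radical $\fJ$ of $\Jac(f)$ is the image of $\n$, and it provides
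three invariants. The \emph{corank} and \emph{second corank} are
\[
\Crk(f)=\dim\fJ/\fJ^2\qquad\text{and}\qquad\Crk_2(f)=\dim\fJ^2/\fJ^3.
\]
The \emph{$\fJ$-dimension} $\Jdim\Jac(f)$ is the infimum of those $r\geq0$ for
which $j^{-r}\dim\Jac(f)/\fJ^j$ is bounded as $j\to\infty$.

\subsection{Main Result}
The following is the theorem of Brown and Wemyss
\cite[\S1.3, \S5--6, Appendix~A]{BW2}. Name the variables
$z_1,\dots,z_{d-2},x,y$, and set $Q=z_1^2+\dots+z_{d-2}^2$.

\begin{thm}[\ref{typeA}, \ref{cubics}, \ref{typeD}, \ref{growth}]\label{main}
Let $d\geq2$, and let $f\in\ringd$ be a potential.
\begin{enumerate}
\item \textnormal{(Type $A$)} $\Crk(f)\leq1$ if and only if $f\cong Q+x^2+y^n$
for some $2\leq n\leq\infty$, where $y^\infty=0$. The number $n$ is unique, and
the $\fJ$-dimension is $0$ for finite $n$ and $1$ for $n=\infty$. When $d=2$,
these are exactly the potentials with $\Jac(f)$ commutative.
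\item \textnormal{(Type $D$)} If $\Crk(f)=\Crk_2(f)=2$, then $f\cong Q+g$ for
exactly one $g$ in Table~\textnormal{\ref{tableD}}, and $\Jac(f)$ has the
invariants stated there.
\item \textnormal{(Type $E$)} If $\Crk(f)=2$ and $\Crk_2(f)=3$, then
$f\cong Q+x^3+h$ for some $h\in\ring$ of order at least four.
\item In all other cases, $\Jdim\Jac(f)\geq3$.
\end{enumerate}
In particular, every $f$ with $\Jdim\Jac(f)\leq1$ has Type $A$, $D$ or $E$.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llccc}
\toprule
\textbf{Normal form}&\textbf{Conditions}&$\Jdim$&$\dim\Jac$&$\dim\Jac^{\ab}$\\
\midrule
$xy^2$ & & $1$ & $\infty$ & $\infty$\\
$xy^2+x^{2m+1}$ & $m\geq1$ & $1$ & $\infty$ & $2m+2$\\
$xy^2+x^{2n}$ & $n\geq2$ & $0$ & $6n-3$ & $2n+1$\\
$xy^2+x^{2n}+x^{2m+1}$ & $2\leq n\leq m\leq 2n-2$ & $0$ & $6n-3$ & $2n+1$\\
$xy^2+x^{2n}+x^{2m+1}$ & $1\leq m<n$ & $0$ & $4n+2m-2$ & $2m+2$\\
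\bottomrule
\end{tabular}\\[4pt]
\caption{Type $D$ normal forms}\label{tableD}
\end{table}

The substance lies in (2) and (4). Part (3) is only a statement about the cubic
term, as it is in \cite{BW2}; the finer study of Type $E$ is the subject of
\cite{BW3,Bi}. The applications in \cite[\S7--8]{BW2}, to central elements and to
birational geometry, are not repeated here.

\subsection{Method, and Earlier Work in Type \texorpdfstring{$D$}{D}}
The proof of (2) in \cite[\S6]{BW2} divides according to whether the cubic term
has two or three distinct factors. Each case has its own inductive sequence of
coordinate changes and its own analysis of the Jacobi ideal. For the dimensions,
and to separate algebras of equal dimension, it refers to van Garderen \cite{vG}
and Kawamata \cite[5.10]{K}. The recent paper \cite{Bi} quotes both (2) and (4)
from \cite{BW2}, and we know of no other complete proof of (2).

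Below there is no such division. The terms which survive a change of coordinates
are governed by the Jacobi algebra of the cubic term, taken modulo cyclic
equivalence. This is Arnold's method \cite{A1}, which is applied to potentials in
\cite[\S4]{DWZ}; for related reductions see \cite{I,Bi}. For both Type $D$ cubics
a one-line identity leaves only the powers of $x$. The resulting algebra is then
written down in closed form in \ref{structure}, and this single description
replaces the standard bases, the ideal membership lemmas and the quoted
dimensions. It also supports a short proof of Kawamata's non-isomorphism theorem,
in \ref{rigid}.

Three ingredients here are borrowed. The vanishing relations in \ref{structure}
occur in special cases in \cite{K,BW2}. Rescaling by even units comes from
\cite[\S6.2--6.3]{BW2}, although \ref{rescale} needs only the extraction of
roots, rather than the solution of an implicit equation. Comparing the
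coefficients of a supposed isomorphism is the approach of \cite[4.7]{BW1}
and~\cite{K}.

\subsection{Method, and Earlier Work on Growth}
The estimate behind (4) is due to Iyudu--Shkarin \cite{IS}, building on
Iyudu--Smoktunowicz \cite{ISm}, and was extended to power series in
\cite[Appendix~A]{BW2}. From these papers we take the idea of inserting the
identity $\sum[x_i,\delta_if]=0$ into Vinberg's form \cite{V} of the
Golod--Shafarevich argument, and the idea of a semicontinuity comparison with a
homogeneous potential whose leading words have a single overlap.

Those proofs need the Hilbert series and the exactness of the homogeneous model,
and then a lemma \cite[3.1]{IS}, proved by lifting syzygies, that a generator is
not a zero divisor for a very general inhomogeneous potential. The observation in
Appendix~\ref{appendix} is that none of this is required. It is enough that
certain words \emph{span} the algebra, which is clear for the model and is an
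open condition. A direct count then gives the same sharp bound.

\subsection{Notation and Conventions}
Dimensions are taken over $\C$. The degree $j$ part of $f$ is $f_j$, the least
degree that occurs is $\ord f$, and $\bigO_j$ stands for an element of $\n^j$. We
set $\ord0=\infty$ and $x^\infty=0$. \emph{Cyclic equivalence} $f\sim g$ means
that each $f_j-g_j$ is a sum of commutators.

The only fact about potentials that we quote is the following
\cite[3.3, 3.7]{DWZ}: cyclically equivalent potentials have the same derivatives,
and $f\cong\varphi(f)$ for every automorphism $\varphi$ of $\ringd$. The first
holds because $\delta_i$ is unchanged by rotating a word, and the second is the
chain rule.

%----------------------------------------------------------------------
\section{Changes of Coordinates}

This section contains the only limiting argument needed to simplify potentials.
It is applied here to a quadratic leading term, and in \S\ref{secD} to a cubic
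one.

\begin{lemma}\label{reduce}
Let $g$ be homogeneous of degree $k\geq2$, and let $B$ be a set of words. Suppose
that, modulo the ideal $(\delta_1g,\dots,\delta_dg)$ and cyclic equivalence,
every word of length $j>k$ is a linear combination of words of length $j$ in $B$.
If $f=g+\bigO_{k+1}$, then $f\cong g+p$ for some $p\in\n^{k+1}$ involving only
words in $B$.
\end{lemma}
\begin{proof}
Fix $j>k$. Since $u(\delta_ig)v\sim vu\,\delta_ig$, the hypothesis gives
\[
f_j\sim p_j+\textstyle\sum_ih_i\,\delta_ig,
\]
where $p_j$ is a combination of words in $B$, and each $h_i$ is homogeneous of
degree $j-k+1\geq2$. The substitution $x_i\mapsto x_i-h_i$ does not alter $f$ in
degrees below $j$. In degree $j$, the only change comes from replacing a single
letter in a word of $g$, and up to cyclic equivalence this change is
$-\sum h_i\,\delta_ig$. Hence the new degree $j$ part is cyclically equivalent
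to~$p_j$.

Do this for $j=k+1,k+2,\dots$ in turn. The substitution at step $j$ is the
identity modulo $\n^{j-k+1}$, so the composites converge. Their limit $\varphi$
is the identity on $\n/\n^2$, so is an automorphism, and
$\varphi(f)\sim g+\sum p_j$.
\end{proof}

The first application is the Splitting Lemma, compare \cite[\S4]{DWZ}.

\begin{cor}\label{split}
If $f$ is a potential, then $\Jac(f)\cong\Jac(h)$ for some $h$ of order at least
three in $\Crk(f)$ variables.
\end{cor}
\begin{proof}
Up to cyclic equivalence $f_2$ is symmetric, so after a linear change it equals
$g=x_1^2+\dots+x_r^2$. Apply \ref{reduce}, with $B$ the words in
$x_{r+1},\dots,x_d$, to obtain $f\cong g+h(x_{r+1},\dots,x_d)$ with
$\ord h\geq3$. The first $r$ derivatives kill $x_1,\dots,x_r$, leaving $\Jac(h)$.
The derivatives of $h$ lie in $\n^2$, so $\Crk(f)=d-r$.
\end{proof}

%----------------------------------------------------------------------
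\section{Type \texorpdfstring{$A$}{A} and the Cubic Term}

This section deals with corank at most one, and then sorts the potentials of
corank two by their cubic terms.

\begin{prop}\label{typeA}
$\Crk(f)\leq1$ if and only if $\Jac(f)\cong\C\llsq y\rrsq/(y^{n-1})$ for some
$2\leq n\leq\infty$. If $d=2$, this holds if and only if $\Jac(f)$ is
commutative.
\end{prop}
\begin{proof}
In corank zero $\Jac(f)=\C$. In corank one, \ref{split} gives
$\Jac(f)\cong\C\llsq y\rrsq/(h')$ with $h\in\C\llsq y\rrsq$, so take $n=\ord h$.
The converse is clear. If $d=\Crk(f)=2$, then $f_2\sim0$, and the quadratic parts
of the derivatives lie in the span of $x^2$, $xy+yx$ and $y^2$. Thus $xy\neq yx$
modulo $\fJ^3$.
\end{proof}

\begin{lemma}\label{cubics}
Let $h\in\ring$ have order at least three. After a linear change of variables,
$h_3$ is cyclically equivalent to $xy^2+x^3$, $xy^2$, $x^3$ or $0$. In these
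cases $\Crk_2(h)$ equals $2$, $2$, $3$ and $4$ respectively.
\end{lemma}
\begin{proof}
Two words of length three in $x,y$ with the same letters are rotations of each
other. So cubics up to cyclic equivalence are just commutative binary cubics, and
a nonzero one is determined, up to linear change, by its number of distinct
linear factors. Finally, $4-\Crk_2(h)$ is the dimension of the span of
$\delta_xh_3$ and $\delta_yh_3$.
\end{proof}

%----------------------------------------------------------------------
\section{Type \texorpdfstring{$D$}{D} Normal Forms}\label{secD}

This section classifies the potentials with $\Crk(f)=\Crk_2(f)=2$. Throughout,
$R=\C\llsq x\rrsq$. For $a\in R$, set $\bar a(x)=a(-x)$, and write
$a_\pm=\frac12(a\pm\bar a)$ for the even and odd parts of $a$. For $q\in x^2R$,
define
\[
\Lambda(q)=\frac{\ring}{\lcl xy+yx,\ y^2-q\rcl}.
\]

\subsection{Reduction to One Power Series}

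\begin{prop}\label{prep}
If $\Crk(f)=\Crk_2(f)=2$, then $\Jac(f)\cong\Lambda(q)$ for some $q\in x^2R$.
\end{prop}
\begin{proof}
By \ref{split} and \ref{cubics}, assume that $d=2$ and $f=g+\bigO_4$, where
$g=xy^2+\varepsilon x^3$ and $\varepsilon\in\{0,1\}$. Modulo $\delta_yg=xy+yx$
and $\delta_xg=y^2+3\varepsilon x^2$, every word of length $j\geq4$ is a scalar
multiple of $x^j$ or of $x^{j-1}y$. Moreover
\[
2x^{j-1}y\sim x^{j-2}(xy+yx).
\]
Thus \ref{reduce} applies with $B$ the powers of $x$, and $f\cong xy^2+p$ for
some $p\in x^3R$. The Jacobi algebra of $xy^2+p$ is $\Lambda(-p')$.
\end{proof}

\subsection{The Algebras in Closed Form}

\begin{prop}\label{structure}
For every $q\in x^2R$ there is a decomposition
\[
\Lambda(q)=R/(q_-q)\ \oplus\ \big(R/(q_-)\big)\,y,
\]
in which the product is
\begin{equation}\label{product}
(a+by)(c+ey)=(ac+b\bar eq)+(ae+b\bar c)\,y.
\end{equation}
Furthermore $\fJ^j=x^jR+x^{j-1}Ry$ for all $j\geq1$, and
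$\dim\Lambda(q)^{\ab}=\ord q+2$.
\end{prop}
\begin{proof}
In $\Lambda(q)$ we have $ya=\bar ay$ for $a\in R$, and $y^2=q$. This gives
\eqref{product}. It also puts every word of length $j\geq1$ into
$x^jR+x^{j-1}Ry$. As the defining ideal is closed, it follows that
$\Lambda(q)=R+Ry$, and that $\fJ^j$ is as stated. Since $y$ commutes with
$y^2=q$,
\[
2q_-y=qy-yq=0,\qquad\text{and so}\qquad q_-q=q_-y^2=0.
\]

To see that there are no further relations, let $x$ and $y$ act on
$M=R/(q_-q)\oplus R/(q_-)$ by
\[
x\cdot(a,b)=(xa,xb),\qquad y\cdot(a,b)=(\bar bq,\bar a).
\]
These maps are well defined and anticommute. Also
$y^2\cdot(a,b)=(aq,b\bar q)=q\cdot(a,b)$, because $q-\bar q=2q_-$. Words of
length $j$ map $M$ into $x^{j-1}M$, and $M$ is $x$-adically complete, so $M$ is a
$\Lambda(q)$-module. Now $(a+by)\cdot(1,0)=(a,b)$, which proves the
decomposition.

Lastly, the commutator ideal is generated by $xy$, so equals $xqR+xRy$. The
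quotient is $R/(xq)\oplus\C y$.
\end{proof}

For $2\leq n\leq\infty$ and $1\leq m\leq\infty$, set
$\Lambda_{n,m}=\Lambda(x^{2n-1}+x^{2m})$.

\begin{cor}\label{rescale}
If $\ord q_-=2n-1$ and $\ord q_+=2m$, then $\Lambda(q)\cong\Lambda_{n,m}$. In
particular $\Jac(xy^2+x^{2n}+x^{2m+1})\cong\Lambda_{n,m}$.
\end{cor}
\begin{proof}
Write $q=\sigma x^{2n-1}+\tau x^{2m}$ with $\sigma,\tau$ units of
$\C\llsq x^2\rrsq$. There are units $u,v\in\C\llsq x^2\rrsq$ with
\[
v^2\sigma=u^{2n-1}\qquad\text{and}\qquad v^2\tau=u^{2m},
\]
where an equation is omitted if its exponent is infinite. Indeed, if both are
present take $u=(\sigma/\tau)^{1/(2n-1-2m)}$, and otherwise take $u=1$; then $v$
is a square root.

Even series are central in $\Lambda(q)$, so $X=ux$ and $Y=vy$ anticommute, and
$Y^2=v^2q=X^{2n-1}+X^{2m}$. The resulting homomorphism
$\Lambda_{n,m}\to\Lambda(q)$ is $a+by\mapsto a(ux)+b(ux)\,vy$, which is bijective
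on each of the two summands in \ref{structure}.
\end{proof}

\subsection{Isomorphisms}
For finite $n$, \ref{structure} shows that all $\Lambda_{n,m}$ with $m\geq n$ have
the same dimension, as do their abelianisations. The following separates them.

\begin{prop}\label{rigid}
Let $2\leq n<\infty$, set $N=2n-1$, and let $n\leq m,m'\leq\infty$. Then
$\Lambda_{n,m}\cong\Lambda_{n,m'}$ if and only if $\min(m,N)=\min(m',N)$.
\end{prop}
\begin{proof}
Set $q=x^N+x^{2m}$. By \ref{structure},
\[
\Lambda_{n,m}=R/(x^{2N})\oplus\big(R/(x^N)\big)y,\qquad\text{with }
\fJ^j=x^jR\text{ for }j>N,\text{ and }\fJ^{2N}=0.
\]
($\Leftarrow$) If $m\geq N$, then $x^{2m}$ vanishes in both $\Lambda_{n,m}$ and
$\Lambda_{n,\infty}$, so their defining ideals coincide.

\noindent
($\Rightarrow$) An isomorphism $\Lambda_{n,m'}\to\Lambda_{n,m}$ sends $x,y$ to
elements $X=a+by$ and $Y=c+ey$ of $\fJ$, which span $\fJ/\fJ^2$ and satisfy
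$XY+YX=0$ and
\begin{equation}\label{second}
Y^2=X^N+X^{2m'}.
\end{equation}
By \eqref{product}, the relation $XY+YX=0$ says that
\begin{equation}\label{first}
ac+(b\bar e)_+\,q\in x^{2N}R\qquad\text{and}\qquad a_+e+c_+b\in x^NR.
\end{equation}
In the quotient $\Lambda_{n,m}/(y)=R/(x^N)$, equation \eqref{second} reads
$c^2=0$, so $c\in x^2R$. Thus $X\equiv\alpha x+\beta y$ and $Y\equiv\eta y$
modulo $\fJ^2$, for scalars with $\alpha\eta\neq0$. The first condition in
\eqref{first} now gives
\[
c\in\gamma x^{N-1}+x^NR,\qquad\text{where}\qquad\alpha\gamma+\beta\eta=0.
\]

We claim that $\beta=\gamma=0$. Since $X^2\equiv\alpha^2x^2$ modulo $\fJ^3$, and
$N-1\geq2$ is even, modulo $\fJ^{N+1}$ we have
\begin{align*}
Y^2=c^2+e\bar eq+2c_+ey&\equiv\eta^2x^N+2\gamma\eta\,x^{N-1}y,\\
X^N+X^{2m'}&\equiv\alpha^Nx^N+\alpha^{N-1}\beta\,x^{N-1}y.
\end{align*}
Hence $\eta^2=\alpha^N$ and
$2\alpha\gamma\eta=\alpha^N\beta=\beta\eta^2=-\alpha\gamma\eta$, proving the
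claim.

So $b\in xR$ and $c\in x^NR$. By the second condition in \eqref{first}, the even
series $a_+$ lies in $x^NR$, and therefore in $x^{N+1}R$. It follows that
\[
Y^2=e\bar eq\qquad\text{and}\qquad X^2=a^2+b\bar bq\equiv a_-^2\mod\fJ^{N+2}.
\]
Then $X^{2i}\equiv a_-^{2i}$ modulo $\fJ^{N+2i}$ for all $i\geq1$. As
$\fJ^{2N}=0$, this gives $X^{2m'}=a_-^{2m'}$ and $X^N=a_-^{N-1}X=a_-^N$. Thus
\eqref{second} is the equation
\[
e\bar e\,(x^N+x^{2m})=a_-^N+a_-^{2m'}\qquad\text{in }R/(x^{2N}).
\]
Its even part is $e\bar e\,x^{2m}=a_-^{2m'}$. Since $e$ is a unit and
$\ord a_-=1$, comparing orders gives $\min(m,N)=\min(m',N)$.
\end{proof}

\subsection{The Classification}

\begin{thm}\label{typeD}
If $\Crk(f)=\Crk_2(f)=2$, then $f\cong Q+g$ for exactly one $g$ in
Table~\textnormal{\ref{tableD}}, and $\Jac(f)$ has the invariants stated there.
\end{thm}
\begin{proof}
By \ref{prep} and \ref{rescale}, $\Jac(f)$ is isomorphic to some
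$\Lambda_{n,m}$, which is the Jacobi algebra of $Q+xy^2+x^{2n}+x^{2m+1}$. By
\ref{rigid}, any $m\geq2n-1$ may be replaced by $\infty$. The pairs $(n,m)$ that
remain are those of the table.

Set $\mu=\min(2n-1,2m)$. By \ref{structure},
\[
\dim\Lambda_{n,m}=2(2n-1)+\mu\qquad\text{and}\qquad\dim\Lambda_{n,m}^{\ab}=\mu+2.
\]
For finite $n$ the $\fJ$-dimension is therefore $0$. For $n=\infty$ we have
$\dim\Lambda_{n,m}/\fJ^j=2j-1$, so it is $1$. This gives the stated invariants.

The two displayed dimensions determine $\mu$ and $n$. If $\mu$ is even or
infinite, then $\mu=2m$ determines $m$. If $\mu$ is odd, then $n$ is finite and
$m\geq n$, and \ref{rigid} distinguishes the values $m=n,\dots,2n-2,\infty$.
\end{proof}

\begin{proof}[Proof of \textnormal{\ref{main}}]
Part (1) is \ref{typeA}, since $\Jac(Q+x^2+y^n)=\C\llsq y\rrsq/(y^{n-1})$. Part
(2) is \ref{typeD}, and (3) follows from \ref{split} and \ref{cubics}. In every
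other case, \ref{split} and \ref{cubics} give $\Jac(f)\cong\Jac(h)$, where $h$
has either at least three variables and order at least three, or two variables
and order at least four. So (4) follows from \ref{growth} below.
\end{proof}

%----------------------------------------------------------------------
\appendix
\section{Growth by Counting Words}\label{appendix}

This appendix, which is independent of the previous sections, bounds the growth
of Jacobi algebras from below. Fix $d\geq2$ and $k\geq3$ with $(d,k)\neq(2,3)$,
and write $z=x_d$.

\subsection{Normal Words}
Consider the $d$ words of length $k-1$ given by
\[
\ell_i=x_iz^{k-2}\quad(1\leq i<d),\qquad\qquad\ell_d=x_1x_{d-1}z^{k-3}.
\]
A word is \emph{normal} if it contains none of these as a subword. A pair $(i,u)$
is \emph{admissible} if $u$ is a normal word which, in the case $i=d$, does not
begin with $z$.

\begin{lemma}\label{words}
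Every non-normal word is uniquely of the form $w\ell_iu$, with $w$ a word and
$(i,u)$ admissible.
\end{lemma}
\begin{proof}
Factor the word at the rightmost occurrence of one of $\ell_1,\dots,\ell_d$. It
then suffices to show that $(i,u)$ is admissible if and only if $\ell_iu$ contains
no occurrence other than the initial one. Both conditions require $u$ to be
normal, so assume this.

None of $\ell_1,\dots,\ell_d$ begins with $z$. Hence a further occurrence is
possible only if $i=d$, and only at the start of $x_{d-1}z^{k-3}u$. This word
cannot begin with $\ell_d$, as that would force $(d,k)=(2,3)$. The only other
candidate is $\ell_{d-1}$, which occurs exactly when $u$ begins with $z$.
\end{proof}

\subsection{The Lower Bound}

\begin{thm}\label{growth}
Let $f\in\ringd$ have order at least $k$. For every $j\geq0$, the dimension of
$\Jac(f)/\fJ^{j+1}$ is at least the number of normal words of length at most $j$.
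Consequently $\Jdim\Jac(f)\geq3$.
\end{thm}
\begin{proof}
Work in the finite dimensional algebra $T=\ringd/\n^{j+1}$, with maximal ideal
$\m$. Let $W\subseteq T$ be the span of the normal words. For a potential $h$,
let $I_h\subseteq T$ be the ideal generated by its derivatives, so that
$\Jac(h)/\fJ^{j+1}=T/I_h$.

We first reduce to the case where $T=W+I_f$. Set
$\omega=\sum_{i=1}^{d-1}x_ix_{d-i}$ and $g=\omega z^{k-2}$. The derivatives of
$g$ are
\[
x_iz^{k-2}+z^{k-2}x_i\quad(1\leq i<d)\qquad\text{and}\qquad
\sum_{a+b=k-3}z^a\omega z^b.
\]
In the lexicographic order with $x_1>\dots>x_d$, their largest words are
$\ell_1,\dots,\ell_d$. So modulo $I_g$ any non-normal word is a combination of
smaller words of the same length, and thus $T=W+I_g$.

Now let $h=(1-s)g+sf$ for $s\in\C$, which has order at least $k$. Each of $I_h$
and $W+I_h$ is spanned by finitely many vectors that are polynomial in $s$, so
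has its largest dimension for all but finitely many $s$. Choose $s$ for which
both are largest. Comparing with $s=0$ and $s=1$ gives
\[
T=W+I_h\qquad\text{and}\qquad\dim I_f\leq\dim I_h.
\]

Set $I=I_h$ and $r_i=\delta_ih$. We claim that the elements $r_iu$, for $(i,u)$
admissible, span $I/\m I$. Certainly $I=\m I+\sum r_iT$. Since $T=W+I$ and
$r_iI\subseteq\m I$,
\begin{equation}\label{span}
r_iT\subseteq r_iW+\m I.
\end{equation}
It remains to dispose of the elements $r_dzu$. There is an identity
$\sum r_ix_i=\sum x_ir_i$, because each side is obtained from $h$ by replacing
every word by the sum of its rotations. Hence
\[
r_dzu\equiv-\sum_{i<d}r_ix_iu\mod\m I,
\]
and by \eqref{span} the right hand side lies in $\sum_{i<d}r_iW+\m I$. This
proves the claim.

As $\m$ is nilpotent, it follows that $I$ is spanned by the elements $wr_iu$, with
$w$ a word and $(i,u)$ admissible. Since $\ord r_i\geq k-1$, such an element is
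zero in $T$ unless $w\ell_iu$ has length at most $j$. By \ref{words}, $\dim I$ is
therefore at most the number of non-normal words of length at most $j$. The same
bound holds for $\dim I_f$, which is the first statement.

For the second, the words $z^a(x_{d-1}z^{k-3})^bx_1^c$ are normal and pairwise
distinct, again because $(d,k)\neq(2,3)$. Those with $0\leq a,b,c\leq j/k$ have
length at most $j$, so $\dim\Jac(f)/\fJ^{j+1}\geq(j/k)^3$.
\end{proof}

\begin{remark}
This is the full estimate of \cite{IS} and \cite[Appendix~A]{BW2}. Indeed, let
$H(t)$ count the normal words by length. Since $zu$ is normal exactly when $u$
is, \ref{words} gives
\[
\frac{1}{1-dt}-H=\frac{1}{1-dt}\cdot t^{k-1}(d-t)H.
\]
Solving for $H$, \ref{growth} states that, coefficient by coefficient,
\[
\sum_{j\geq0}\dim\big(\Jac(f)/\fJ^{j+1}\big)\,t^j\ \geq\
\frac{1}{(1-t)(1-dt+dt^{k-1}-t^k)}.
\]
\end{remark}

%----------------------------------------------------------------------
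\end{document}
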